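\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[a4paper, hmargin={3cm,3cm}, centering]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{problem*}{Problem}
\newtheorem*{remark*}{Remark}

\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[The complexity of real polynomial averages]{The complexity of real polynomial averages for flows and Beatty sequences}
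\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smallest Host--Kra factor that is characteristic, in all ergodic flows, for the multiple ergodic averages along a given family of real polynomials. The answer is a linear independence condition on conjugates of the family, and it differs from the Gowers--Wolf condition in both directions. For the iterates $a_1t,\ldots,a_kt$, the optimal step is $k-1$ exactly when all cross-ratios of $0,a_1,\ldots,a_k$ are algebraic, and it is only $[\log_2k]$ for almost every choice of slopes. For $k\geq2$ the same steps are optimal for a single transformation along $[a_1n],\ldots,[a_kn]$. We also answer a question of A.~Potts, by showing that Khintchine-type recurrence can fail for flows along families of complexity $2$.
\end{abstract}

\maketitle

\section{Introduction and main results}

The subject of this paper is the limit in $L^2(\mu)$ of the averages
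\begin{equation}\label{E:av}
\frac{1}{|\Phi|}\int_{\Phi} T_{p_1(t)}f_1\cdot\ldots\cdot T_{p_k(t)}f_k\,dt,
\end{equation}
where $(T_t)_{t\in\R}$ is an ergodic measure preserving flow on a Lebesgue probability space $(X,\mu)$, the functions $f_i$ are bounded, $p_1,\ldots,p_k\colon\R^d\to\R$ are polynomials, and $\Phi\subset\R^d$ is a box whose side lengths tend to infinity. We ask which of the Host--Kra factors $\cZ_0\subseteq\cZ_1\subseteq\ldots$ of the flow is needed to compute this limit. Here $\cZ_0$ is trivial, $\cZ_1$ is the Kronecker factor, and $\cZ_r$ is an inverse limit of $r$-step nilflows (see Section~2).

\begin{definition*}
A \emph{family} is a tuple $P=(p_1,\ldots,p_k)$ of distinct non-zero real polynomials with zero constant term. We always put $p_0=0$. The factor $\cZ_r$ is \emph{characteristic} if the averages \eqref{E:av} tend to $0$ whenever $\E(f_i|\cZ_r)=0$ for some $i$. The \emph{complexity} of $P$ is the least $r$ such that $\cZ_r$ is characteristic in every ergodic flow.
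\end{definition*}

This is the flow average complexity of Potts (\cite{P}), who proved that it is finite. She used boxes with a vertex at the origin, and Bergelson, Leibman and Moreira removed this restriction.

\begin{theorem*}[\mbox{\cite[Theorem 1.1, Corollary 3.4]{P}, \cite{BLM}}]
For every family $P$, the averages \eqref{E:av} converge in $L^2(\mu)$, and there is $r=r(P)$ such that $\cZ_r$ is characteristic in every ergodic flow.
\end{theorem*}

Potts also showed that the complexity is $0$ exactly for linearly independent families, reduced the computation of the limit to linear polynomials in several variables (see also \cite{Au}), and gave upper bounds for the complexity. For $(a_1t,\ldots,a_kt)$ her bound is $k-1$. This is the optimal step for the iterates $n,2n,\ldots,kn$ of a transformation (\cite{HK05,Z07}).

\medskip

The problem of finding exact complexities has been studied mostly for integer coefficients; see \cite{BLL,F,L10}. For integer linear forms $L_0,\ldots,L_k$, Gowers and Wolf (\cite{GW}) conjectured, in a finitary setting, that the complexity is the largest $m$ for which $L_0^m,\ldots,L_k^m$ are linearly dependent. This is now a theorem (see \cite{GT,Al}). Kuca (\cite{Ku}) proposed a criterion of the same kind, in terms of polynomial identities, for integer polynomial progressions. Applied to the forms $u+a_it$, these criteria predict the value $k-1$ for all real slopes.

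\medskip

We compute the complexity of every real family, and the prediction turns out to be wrong. The $m$-th power of a form has to be replaced by a product of $m$ of its conjugates.

\begin{definition*}
Let $K\subset\R$ be a finitely generated field containing the coefficients of $P$. Field embeddings $\sigma_1,\ldots,\sigma_m\colon K\to\C$ are \emph{independent} if the field generated by their images has transcendence degree $m\cdot\operatorname{trdeg}_\Q K$. We let $\kappa(P)$ be the largest $m\geq0$ such that, for some independent $\sigma_1,\ldots,\sigma_m$, the $k+1$ polynomials
\begin{equation}\label{E:prod}
\prod_{j=1}^m\big(u_j+p_i^{\sigma_j}(t_j)\big),\qquad 0\leq i\leq k,
\end{equation}
in the variables $u_1,t_1,\ldots,u_m,t_m$ are linearly dependent over $\C$. Here $p^\sigma$ is obtained by applying $\sigma$ to the coefficients of $p$.
\end{definition*}

We will see in Section~2 that $\kappa(P)$ does not depend on $K$, and that $\kappa(P)\leq k-1$. Our main result is the following:

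\begin{theorem}\label{T:main}
The complexity of every family $P$ of real polynomials is equal to $\kappa(P)$.
\end{theorem}

For typical coefficients, this number is exponentially smaller than $k-1$.

\begin{corollary}\label{C:values}
Let $a_1,\ldots,a_k$ be distinct non-zero reals, and let $\kappa$ be the complexity of $(a_1t,\ldots,a_kt)$.
\begin{enumerate}
\item We have $[\log_2k]\leq\kappa\leq k-1$, and every value in this range occurs.
\item If $a_1,\ldots,a_k$ are algebraically independent, then $\kappa=[\log_2k]$. More generally, $k$ polynomials $\sum_{j=1}^Da_{i,j}t^j$ whose $kD$ coefficients are algebraically independent have complexity $[\log_{D+1}k]$.
\item We have $\kappa=k-1$ if and only if the cross-ratio of any four of the points $0,a_1,\ldots,a_k$ is algebraic.
\end{enumerate}
\end{corollary}

\begin{remark*}
For rational coefficients, Theorem~\ref{T:main} is the Gowers--Wolf criterion for the linear forms obtained from $u+p_i(t)$ by treating the monomials as separate variables. For real coefficients that criterion is neither necessary nor sufficient. The family $(t,2t,\pi t)$ has complexity $1$, although the squares of its four forms are dependent.

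In the other direction, let $(q_1,q_2,q_3)=(t,t^2,-t-t^2)$ and $\omega=2+\sqrt3$, and form a family by subtracting $q_1$ from the six polynomials $q_i,\omega q_i$. The squares of the six forms are independent, since the points $(1,0),(0,1),(-1,-1)$ and their multiples by $\omega$ do not lie on a conic. But $\omega^{-1}$ is conjugate to $\omega$, and
$$\sum_{i=1}^3(u_1+q_i(t_1))(u_2+q_i(t_2))=\sum_{i=1}^3(u_1+\omega q_i(t_1))(u_2+\omega^{-1}q_i(t_2)),$$
so the complexity is at least $2$.
\end{remark*}

The drop in complexity is also present for a single transformation.

\begin{theorem}\label{T:Beatty}
Let $k\geq2$ and let $a_1,\ldots,a_k$ be distinct non-zero reals. The least $r$ such that, in every invertible ergodic system $(X,\mu,T)$, the factor $\cZ_r$ is characteristic for
\begin{equation}\label{E:Beatty}
\frac1{N-M}\sum_{n=M}^{N-1}T^{[a_1n]}f_1\cdot\ldots\cdot T^{[a_kn]}f_k,\qquad N-M\to\infty,
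\end{equation}
is $\kappa(a_1t,\ldots,a_kt)$. In particular, it is $[\log_2k]$ for almost every $(a_1,\ldots,a_k)$.
\end{theorem}

For example, the Kronecker factor is characteristic for $T^nf_1\cdot T^{2n}f_2\cdot T^{[an]}f_3$, where $a\neq0,1,2$, in all ergodic systems if and only if $a$ is transcendental.

\medskip

We turn to recurrence. Say that a family has \emph{large intersections} if, for every ergodic flow, measurable set $A$ and $\varepsilon>0$, the set
$$\big\{t\colon\mu(A\cap T_{-p_1(t)}A\cap\ldots\cap T_{-p_k(t)}A)>\mu(A)^{k+1}-\varepsilon\big\}$$
is syndetic. The study of this property in discrete time began with \cite{BHK}. For flows the following is known:

\begin{theorem*}[\mbox{\cite[Theorems 1.3 and 1.4]{P}}]
Families of complexity $0$ or $1$ have large intersections. So do the families $(ap,bp,(a+b)p)$, where $a,b$ are positive integers.
\end{theorem*}

Potts left open whether the first statement extends to families of complexity $2$ (\cite[Section 1.2]{P}). We show that it does not.

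\begin{theorem}\label{T:Kh}
\begin{enumerate}
\item If the cross-ratio of $0,a_1,a_2,a_3$ is transcendental, then the family $(a_1t,a_2t,a_3t)$ has large intersections.
\item Let $(a_1,\ldots,a_k)=(1,2,5)$, or let $k\geq4$ and $a_1,\ldots,a_k$ be algebraically independent. Then there are an ergodic flow and a set $A$ with
$$\limsup_{|t|\to\infty}\mu(A\cap T_{-a_1t}A\cap\ldots\cap T_{-a_kt}A)<\mu(A)^{k+1}.$$
\end{enumerate}
\end{theorem}

The families in (ii) have complexity $2$ when $k\leq7$. So, for almost every choice of slopes, the three-term families have large intersections and the longer ones do not. Part (i) has a combinatorial form. For measurable $E\subseteq\R$, write $D^*(E)$ for its upper Banach density and $E_\delta$ for its $\delta$-neighbourhood.

\begin{corollary}\label{C:comb}
Suppose that $a_0=0,a_1,a_2,a_3$ have transcendental cross-ratio, $D^*(E)>0$ and $\varepsilon>0$. Then there is a syndetic set of $t$ such that, for all $\delta>0$,
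$$D^*\Big(\bigcap_{i=0}^3(E_\delta-a_it)\Big)>D^*(E)^4-\varepsilon.$$
\end{corollary}

The upper bound in Theorem~\ref{T:main} comes from computing top-order commutators in an orbit closure, as in \cite{GT} and \cite{L10}. What is new is the description, by tensor products over $\Q$, of the rational subspaces that real coefficients generate, together with a construction that realizes every resulting obstruction in a nilflow. For Theorem~\ref{T:Beatty} we use the transference through the suspension flow developed by Koutsogiannis in \cite{K}, where the technique is attributed to Lesigne and Wierdl. The seminorm comparison in \cite{K} loses one step, so we replace it with a different argument. The choice of a negative sign in the proof of Theorem~\ref{T:Kh}(ii) is modelled on constructions in the integers by Gowers (\cite{G}) and by Sah, Sawhney and Zhao (\cite{SSZ}); the latter covers the pattern $\{0,1,2,5\}$. Those constructions use quadratic phases, which are not available in flows.

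\medskip

In discrete time we treat only linear iterates, and the following remains.

\begin{problem*}
Find the optimal step for the iterates $[p_1(n)],\ldots,[p_k(n)]$ of a transformation, for real polynomials of higher degree.
\end{problem*}

The answer is not always $\kappa(P)$. We have $\kappa(t,2t,t^2)=1$, whereas the Kronecker factor is not characteristic for $(n,2n,n^2)$ (\cite{F}).

\medskip

\noindent{\bf Notation.} We write $[\cdot]$ and $\{\cdot\}$ for the integer and fractional parts, $e(x)=e^{2\pi ix}$, $Tf=f\circ T$ and $\one=(1,\ldots,1)$. For linear families $a_0=0$. The limit of the averages of $F(t)$ over boxes whose side lengths tend to infinity is denoted by $\Av_tF(t)$. A subspace of $\R^n$ is \emph{rational} if it is spanned by rational vectors.

\section{Definitions and main ideas}

\subsection{Nilflows and their factors}
Let $G$ be a connected, simply connected nilpotent Lie group with Lie algebra $\fg$, and let $\Gamma$ be a lattice in $G$. We denote the lower central series by $(G_j)$ and $(\fg_j)$, with $G_1=G$. For $v\in\fg$, the flow $T_tx=\exp(tv)x$ on $X=G/\Gamma$, with the Haar measure, is a \emph{nilflow}. It is \emph{$m$-step} if $G_{m+1}$ is trivial. It induces a linear flow $x\mapsto x+t\lambda$ on the torus $G/G_2\Gamma=\T^\ell$, and we call $\lambda\in\R^\ell$ its \emph{direction}.

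In an $m$-step nilflow, a \emph{vertical character} of \emph{frequency} $\xi$ is a function $f\in C(X)$ with $f(\exp(z)x)=e(\xi(z))f(x)$ for all $z\in\fg_m$. Here $\xi$ is a linear form on $\fg_m$ that is integral on $\log(\Gamma\cap G_m)$. By Fej\'er's theorem, vertical characters span a dense subspace of $C(X)$.

\medskip

We use the following known facts.

\smallskip
\noindent{\bf (A)} (\cite{Z06}; see \cite[Section 2]{P}.) In an ergodic flow, $T_\tau$ is ergodic for all $\tau$ outside a countable set. All these transformations have the same Host--Kra factors $\cZ_r$. As a flow, $\cZ_r$ is an inverse limit of $r$-step nilflows.

\smallskip
\noindent{\bf (B)} (\cite{HK05,HK18}.) In an ergodic system, $\cZ_r$ contains every factor that is an $r$-step nilsystem. If $\E(f|\cZ_r)=0$, then the same is true in every ergodic extension. In an ergodic nilflow, $\cZ_r$ is the factor $G/G_{r+1}\Gamma$.

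\smallskip
\noindent{\bf (C)} A nilflow is ergodic if and only if the coordinates of its direction are rationally independent (\cite{AGH}). A translation on an $r$-step nilmanifold, equipped with any ergodic invariant measure, is isomorphic to an $r$-step nilsystem (\cite{L05}).

\smallskip
\noindent{\bf (D)} (\cite{BLM}; see also \cite{Sh}.) Let $g(t)=\prod_j\exp(q_j(t)v_j)$, where $v_j\in\fg$ and the $q_j$ are real polynomials in several variables with $q_j(0)=0$. For every $y\in G/\Gamma$ there is a closed connected subgroup $H$ such that the closure of $\{g(t)y\}$ is $Hy$. For continuous $F$, the limit $\Av_tF(g(t)y)$ is the integral of $F$ with respect to the $H$-invariant probability measure on $Hy$.

\subsection{Relations}
Given a family $P$, let $W\subseteq\R^{k+1}$ be the span of the vectors $(u+p_i(t))_{0\leq i\leq k}$. It is spanned by $\one$ and by the vectors of coefficients of the individual monomials. Let $\cR_m$ be the commutative ring $\R\otimes_\Q\cdots\otimes_\Q\R$, with $m$ factors.

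\begin{definition*}
A \emph{relation of order $m\geq1$} for $P$ is a tuple $(B_0,\ldots,B_k)\in\cR_m^{k+1}$ such that
$$\sum_{i=0}^k(w_i^1\otimes\cdots\otimes w_i^m)B_i=0\qquad\text{for all }w^1,\ldots,w^m\in W.$$
\end{definition*}

\begin{lemma}\label{L:fields}
There is a non-zero relation of order $m$ if and only if the polynomials \eqref{E:prod} are linearly dependent for some independent $\sigma_1,\ldots,\sigma_m$. In particular, $\kappa(P)$ does not depend on $K$.
\end{lemma}

\begin{proof}
It suffices to test a relation on the spanning vectors of $W$ just described, which lie in $K^{k+1}$. So the relations form the kernel of a matrix $\mathbf M$ with $k+1$ columns and entries in $R=K^{\otimes m}$. Since $\cR_m$ is a free $R$-module, this kernel is non-zero if and only if $\mathbf M$ has non-zero kernel on $R^{k+1}$.

Let $K_0\subseteq K$ be generated by a transcendence basis. The ring $R_0=K_0^{\otimes m}$ is a localization of a polynomial ring, and $R$ is a free $R_0$-module of finite rank. Let $F$ be the fraction field of $R_0$. The algebra $R\otimes_{R_0}F$ is a tensor product over $F$ of base changes of the finite separable extension $K/K_0$, so it is a finite product of fields. By clearing denominators, we see that $\mathbf M$ has non-zero kernel over $R$ if and only if it has rank at most $k$ over one of these fields.

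A homomorphism $R\to\C$ is the same thing as a tuple $(\sigma_1,\ldots,\sigma_m)$ of embeddings of $K$. The tuple is independent exactly when the homomorphism is injective on $R_0$, that is, when it comes from an embedding of one of the above fields in $\C$. Each of these fields is finitely generated, so it has such an embedding. Finally, the columns of the image of $\mathbf M$ are the coefficient vectors of the polynomials \eqref{E:prod}.
\end{proof}

By a \emph{dependence of order $m$} we mean a non-trivial vanishing linear combination of the polynomials \eqref{E:prod}, with independent embeddings. Its \emph{support} is the set of indices with non-zero coefficient, and has at least two elements.

\begin{lemma}\label{L:kill}
If there is a dependence of order $m\geq1$ with support $I$, then for every index $j$ there is one of order $m-1$ with support $I\setminus\{j\}$. Consequently $|I|\geq m+2$, we have $\kappa(P)\leq k-1$, and non-zero relations of order $m$ exist exactly for $1\leq m\leq\kappa(P)$.
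\end{lemma}

\begin{proof}
Fix $t_m$ so that the numbers $p_i^{\sigma_m}(t_m)$ are distinct, and put $u_m=-p_j^{\sigma_m}(t_m)$. Then the last factor in \eqref{E:prod} vanishes only for $i=j$. The other claims follow by iteration and Lemma~\ref{L:fields}.
\end{proof}

The next lemma connects relations with orbit closures on a torus.

\begin{lemma}\label{L:hull}
Let $\lambda\in\R^\ell$ have rationally independent coordinates, and let $U\subseteq(\R^\ell)^{k+1}$ be the smallest rational subspace containing $(w_0\lambda,\ldots,w_k\lambda)$ for all $w\in W$. Then $U$ contains the diagonal.

Let $b_0,\ldots,b_k$ be $m$-linear forms on $\R^\ell$ with rational coefficients, and put
\begin{equation}\label{E:B}
B_i=\sum_{\alpha_1,\ldots,\alpha_m=1}^\ell b_i(e_{\alpha_1},\ldots,e_{\alpha_m})\,\lambda_{\alpha_1}\otimes\cdots\otimes\lambda_{\alpha_m},
\end{equation}
where $(e_\alpha)$ is the standard basis. Then $B_i=0$ only if $b_i=0$, and $(B_i)$ is a relation if and only if
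$$\sum_{i=0}^kb_i(u_i^1,\ldots,u_i^m)=0\qquad\text{for all }u^1,\ldots,u^m\in U.$$
\end{lemma}

\begin{proof}
We let a $\Q$-linear map $\phi\colon\R\to\Q$ act on vectors coordinatewise. It preserves every rational subspace, since such a subspace is defined by rational equations. Also, by expanding the coordinates in a Hamel basis, we can write any vector as a real linear combination of its images under such maps. Hence $U$ is spanned by the vectors $(\phi(w_i\lambda))_i$, for all $\phi$ and all $w\in W$. The choice $w=\one$ gives all rational diagonal vectors.

The tensors $\lambda_{\alpha_1}\otimes\cdots\otimes\lambda_{\alpha_m}$ are linearly independent over $\Q$, so $B_i$ determines $b_i$. Moreover,
$$\sum_ib_i\big(\phi_1(w_i^1\lambda),\ldots,\phi_m(w_i^m\lambda)\big)=(\phi_1\otimes\cdots\otimes\phi_m)\Big(\sum_i(w_i^1\otimes\cdots\otimes w_i^m)B_i\Big).$$
The functionals $\phi_1\otimes\cdots\otimes\phi_m$ separate the points of $\cR_m$, and the last claim follows.
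\end{proof}

This lemma is used in both directions. In Section~3, vertical characters with a non-zero average produce a relation. In Section~4, a relation produces a nilflow and vertical characters with a non-zero average.

\section{Equidistribution}

In this section we show that the top step of a nilflow can be removed when there is no relation of that order.

\begin{proposition}\label{P:upper}
Let $X=G/\Gamma$ be an ergodic $m$-step nilflow with $m>\kappa(P)$, and let $f_0,\ldots,f_k\in L^\infty(\mu)$. Then
\begin{equation}\label{E:corr}
\Av_t\int\prod_{i=0}^kT_{p_i(t)}f_i\,d\mu
\end{equation}
is unchanged when every $f_i$ is replaced by its conditional expectation on $G/G_m\Gamma$.
\end{proposition}

\begin{proof}
By approximation and multilinearity, it suffices to prove that \eqref{E:corr} is $0$ when the $f_i$ are vertical characters whose frequencies $\xi_i$ are not all zero.

Choose $e_1,\ldots,e_\ell\in\log\Gamma$ whose images form a basis of the image lattice in $\fg/\fg_2$, and use them to identify $\fg/\fg_2$ with $\R^\ell$. The image of $v$ is the direction $\lambda$, whose coordinates are rationally independent by (C). The formula
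$$b_i(y_1,\ldots,y_m)=\xi_i\big([y_1,[y_2,\ldots,[y_{m-1},y_m]\ldots]]\big)$$
defines an $m$-linear form on $\fg/\fg_2$; for $m=1$ it means $b_i=\xi_i$. The coefficients of $b_i$ are rational, because the $\Q$-span of $\log\Gamma$ is a Lie algebra that meets $\fg_m$ in the $\Q$-span of $\log(\Gamma\cap G_m)$. The brackets span $\fg_m$, so some $b_i$ is non-zero. As $m>\kappa(P)$, the tuple \eqref{E:B} is not a relation. By Lemma~\ref{L:hull}, there are $u^1,\ldots,u^m\in U$ with
$$\gamma:=\sum_ib_i(u_i^1,\ldots,u_i^m)\neq0.$$

Fix $x\in X$, and apply (D) in $X^{k+1}$ to $y=(x,\ldots,x)$ and
$$g(s,t)=\big(\exp((s+p_i(t))v)\big)_{0\leq i\leq k},\qquad(s,t)\in\R\times\R^d.$$
Let $H$ be the resulting group, $\fh$ its Lie algebra, and $\bar\fh$ the image of $\fh$ in $(\R^\ell)^{k+1}$. The projection of $Hy$ to $(\T^\ell)^{k+1}$ is compact, so $\bar\fh$ is rational. The vectors $((s+p_i(t))\lambda)_i$ form a connected subset of $\bar\fh+(\Z^\ell)^{k+1}$ containing $0$, so they lie in $\bar\fh$. Therefore $U\subseteq\bar\fh$.

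Lift $u^1,\ldots,u^m$ to $\fh$, and let $z\in\fh\cap\fg_m^{k+1}$ be the iterated bracket of the lifts. Translation by $\exp(z/(2\gamma))\in H$ multiplies $F=f_0\otimes\cdots\otimes f_k$ by $-1$. Hence $F$ has integral $0$ over $Hy$, that is,
$$\Av_{(s,t)}\prod_{i=0}^kf_i(T_{s+p_i(t)}x)=0.$$
We integrate in $x$ and use bounded convergence. The variable $s$ disappears because $\mu$ is invariant, and so \eqref{E:corr} is $0$.
\end{proof}

\section{Obstructions}

We now construct a nilflow from a given relation.

\begin{proposition}\label{P:lower}
Let $(B_0,\ldots,B_k)$ be a non-zero relation of order $m$. There are an ergodic $m$-step nilflow $X$, frequencies $\xi_i$ with $\xi_i\neq0$ whenever $B_i\neq0$, and vertical characters $f_{i,1},\ldots,f_{i,S}$ of frequency $\xi_i$, such that
\begin{equation}\label{E:one}
\Big|\sum_{s=1}^S\prod_{i=0}^kf_{i,s}(T_{w_i}x)-1\Big|\leq\frac14\qquad\text{for all }x\in X,\ w\in W.
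\end{equation}
\end{proposition}

\begin{proof}
Choose rationally independent $\lambda_1,\ldots,\lambda_\ell$ such that every $B_i$ has the form \eqref{E:B}. After multiplying the relation by a positive integer, we can assume that the forms $b_i$ have integer coefficients. Put $V=\R^\ell$; tensor powers of $V$ are taken over $\R$.

Let $\fg$ be the space of strictly upper triangular matrices, indexed by $0,\ldots,m$, whose $(j,j')$ entry lies in $V^{\otimes(j'-j)}$. With entries multiplied by the tensor product, $\fg$ is a nilpotent associative algebra. It is the Lie algebra of the group $G=\mathrm{Id}+\fg$, and the matrices with integer coordinates form a lattice $\Gamma$. The ideal $\fg_r$ consists of the matrices supported where $j'-j\geq r$. In particular, $\fg_m=V^{\otimes m}$ is the corner entry. Let $\xi_i$ be the linear form on $\fg_m$ given by $b_i$.

Choose reals $\theta_1,\ldots,\theta_m$ such that the $m\ell$ numbers $\theta_j\lambda_\alpha$ are rationally independent; almost every choice works. Let $v\in\fg$ have the entries $\theta_j\lambda$ at the positions $(j-1,j)$, and zeros elsewhere. By (C), the nilflow defined by $v$ is ergodic.

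Let $U$ be as in Lemma~\ref{L:hull}, and let $U_r\subseteq(V^{\otimes r})^{k+1}$ be spanned by the vectors $(u_i^1\otimes\cdots\otimes u_i^r)_i$ with $u^1,\ldots,u^r\in U$. Let $\fh\subseteq\fg^{k+1}$ consist of the tuples whose $(j,j')$ entries form an element of $U_{j'-j}$, for all $j<j'$. This is a rational associative subalgebra. Hence $H=\mathrm{Id}+\fh$ is a group, and its image $Y$ in $X^{k+1}$ is compact. The algebra $\fh$ contains the diagonal of $\fg^{k+1}$, and it contains $(w_iv)_i$ for $w\in W$. Therefore
\begin{equation}\label{E:inY}
(T_{w_0}x,\ldots,T_{w_k}x)\in Y\qquad\text{for all }x\in X,\ w\in W.
\end{equation}

By Lemma~\ref{L:hull}, the form $\xi(z)=\sum_i\xi_i(z_i)$ on $\fg_m^{k+1}$ vanishes on $U_m$. Define $F$ on the compact set $G_m^{k+1}Y$ by
$$F(\exp(z)y)=e(\xi(z)),\qquad z\in\fg_m^{k+1},\ y\in Y.$$
To see that $F$ is well defined, suppose that $\exp(z)y=\exp(z')y'$. Since $G_m$ is central, $\exp(z-z')h\in\Gamma^{k+1}$ for some $h\in H$. Comparing corner entries, we find that $z-z'$ differs from an integer vector by an element of $U_m$. Thus $\xi(z-z')\in\Z$. The function $F$ is continuous, because its domain is a quotient of the compact space $(G_m/(G_m\cap\Gamma))^{k+1}\times Y$.

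Extend $F$ continuously to $X^{k+1}$, and approximate the extension uniformly within $1/4$ by a sum $\sum_s\bigotimes_i\tilde f_{i,s}$ with $\tilde f_{i,s}\in C(X)$. Now take the Fourier component of frequency $\xi$ for the action of the torus $(G_m/(G_m\cap\Gamma))^{k+1}$. This operation does not increase the uniform norm. It keeps the extension equal to $1$ on $Y$, and it replaces each $\tilde f_{i,s}$ by a vertical character $f_{i,s}$ of frequency $\xi_i$. So \eqref{E:one} follows from \eqref{E:inY}.
\end{proof}

For $m=2$, we also need to know what happens when these functions are placed at other positions.

\begin{lemma}\label{L:decay}
In the above construction let $m=2$. For $j$ in a finite set, let $c_j\in\R$, and let $h_j$ be a vertical character of frequency $\epsilon_j\xi_{i(j)}$, where $\epsilon_j=\pm1$. If
$$\sum_j\epsilon_j(c_j\otimes1)B_{i(j)}\neq0,$$
then $\int\prod_jT_{c_jt}h_j\,d\mu\to0$ as $|t|\to\infty$.
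\end{lemma}

\begin{proof}
By \eqref{E:B}, the displayed tensor is $\sum_\alpha\big(\sum_j\epsilon_jc_jb_{i(j)}(\lambda,e_\alpha)\big)\otimes\lambda_\alpha$. If $y\in\fg$ has the single non-zero entry $e_\alpha$, at position $(1,2)$, then $\xi_i([v,y])=\theta_1b_i(\lambda,e_\alpha)$. Hence there is $y\in\fg$ with $\sum_j\epsilon_jc_j\xi_{i(j)}([v,y])=1/2$. In the integral, substitute $\exp(y/t)x$ for $x$, and use
$$\exp(c_jtv)\exp(y/t)=\exp(y/t)\exp(c_jtv)\exp(c_j[v,y]).$$
Since the $h_j$ are uniformly continuous, the integral equals its own negative up to $o(1)$.
\end{proof}

\section{Small intersections}

To obtain a set with small intersections, we merge the functions $f_{i,s}$ into one function. Each of them is multiplied by an eigenfunction, which serves as a label and removes most of the unwanted products. Lemma~\ref{L:decay} removes the others, up to higher order terms.

\begin{proposition}\label{P:small}
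Let $n\in\{4,5\}$, let $k\geq n-1$ and $I=\{0,\ldots,n-1\}$, and let $a_0=0,a_1,\ldots,a_k$ be distinct reals. Let $W_I\subseteq\R^I$ be spanned by $\one$ and $(a_i)_{i\in I}$. Suppose that $(a_1t,\ldots,a_{n-1}t)$ has a relation $(B_i)_{i\in I}$ of order $2$, with all $B_i\neq0$, and that:
\begin{enumerate}
\item $((a_{j_1}-a_{j_2})\otimes1)B_i\neq((a_{j_3}-a_{j_4})\otimes1)B_{i'}$ for all $i,i'\in I$ and all distinct $j_1,\ldots,j_4\in\{0,\ldots,k\}$;
\item $\sum_{i\in I}(a_{\pi(i)}\otimes1)B_i\neq0$ for every injection $\pi\colon I\to\{0,\ldots,k\}$ other than the inclusion;
\item the only non-zero integer vectors in $W_I$ with $\ell^1$-norm at most $n$ are $\pm\one$.
\end{enumerate}
Then the conclusion of Theorem~\ref{T:Kh}(ii) holds for $a_1,\ldots,a_k$.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{P:lower} to $(B_i)_{i\in I}$, to get $X$ and the functions $f_{i,s}$. For $1\leq s\leq S$ choose $(\beta_{i,s})_{i\in I}\in W_I^\perp$. Consider an integer array $(n_{i,s})$. If all its columns $(n_{i,s})_{i\in I}$ lie in $W_I$, then $\sum n_{i,s}\beta_{i,s}=0$. Otherwise this sum is a non-zero linear function of $\beta$. So we can choose $\beta$ such that none of the sums of the second kind belongs to the countable group of eigenvalues of $X$.

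Let $Z$ be the closure of $\{t\beta\colon t\in\R\}$ in $\T^{nS}$, with its linear flow, and let $\chi_{i,s}$ be the coordinate characters. The flows $X$ and $Z$ have no common non-zero eigenvalue, so $X\times Z$ is ergodic. The character $\prod\chi_{i,s}^{n_{i,s}}$ has integral $0$ unless all columns lie in $W_I$. Moreover,
\begin{equation}\label{E:label}
\prod_{i\in I}T_{a_it}\chi_{i,s}=1\qquad\text{for all }s,t.
\end{equation}
On $X\times Z$ put
$$g=2\operatorname{Re}\sum_{s=1}^S\Big(-f_{0,s}\otimes\chi_{0,s}+\sum_{i=1}^{n-1}f_{i,s}\otimes\chi_{i,s}\Big),\qquad f=\frac{1+\eta g}2.$$
For small $\eta>0$ we have $0\leq f\leq1$ and $\int f=1/2$.

Let $J\subseteq\{0,\ldots,k\}$ with $1\leq|J|\leq n$, and expand $\int\prod_{j\in J}T_{a_jt}g$. A term assigns to each $j\in J$ a label $(i,s)$ and a sign, the minus sign standing for complex conjugation. By (iii), its integral over $Z$ vanishes except in two cases.

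In the first case, the labels cancel in pairs, so $|J|$ is $2$ or $4$. Such a term tends to $0$ by Lemma~\ref{L:decay}. For $|J|=2$ the hypothesis of the lemma holds because $(a_j-a_{j'})\otimes1$ is a unit and $B_i\neq0$. For $|J|=4$ it is (i).

In the second case, $|J|=n$, and the labels are $(i,s)$, $i\in I$, with a common $s$ and a common sign. By (ii) and Lemma~\ref{L:decay}, the term tends to $0$ unless $J=I$ and the label $(i,s)$ is assigned to $i$ for every $i$. By \eqref{E:label} and \eqref{E:one}, the sum of these remaining terms is
$$-2\operatorname{Re}\int\sum_s\prod_{i\in I}T_{a_it}f_{i,s}\,d\mu\leq-\frac32.$$
It follows that, for small enough $\eta$,
$$\limsup_{|t|\to\infty}\int\prod_{j=0}^kT_{a_jt}f\leq2^{-k-1}\Big(1-\frac32\eta^n+O(\eta^{n+1})\Big)<2^{-k-1}.$$

To pass to a set, take a flow $\Omega$ that is mixing of all orders, for instance a Bernoulli flow, and a function $\psi$ on $\Omega$ that is uniformly distributed in $[0,1]$. The flow $X\times Z\times\Omega$ is ergodic, and $A=\{\psi\leq f\}$ has measure $1/2$. As $|t|\to\infty$, the joint distribution function of the $T_{a_jt}\psi$ converges to that of independent uniform variables. The convergence is uniform, since the limit is continuous. Hence the measure of $\bigcap_jT_{-a_jt}A$ is $\int\prod_jT_{a_jt}f+o(1)$.
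\end{proof}

\begin{lemma}\label{L:check}
The slopes in Theorem~\ref{T:Kh}(ii) satisfy the hypotheses of Proposition~\ref{P:small}.
\end{lemma}

\begin{proof}
For $(a_0,\ldots,a_3)=(0,1,2,5)$, take $n=4$ and $B=(-6,15,-10,1)$. This is a relation, since $\sum B_ia_i^r=0$ for $r=0,1,2$. Up to sign and inversion, the ratios $(a_{j_1}-a_{j_2})/(a_{j_3}-a_{j_4})$ are $2,3,5$, while the ratios $B_i/B_{i'}$ are $1,\frac32,\frac53,\frac52,6,10,15$. This gives (i). For (ii), let $x+2y+5z=0$, where $x,y,z$ are distinct entries of $B$. By parity, $(x,z)$ is $(15,1)$, $(1,15)$, $(-6,-10)$ or $(-10,-6)$, and then $y$ is $-10$, $-38$, $28$ or $20$. Only the first case is possible, and it is the inclusion. For (iii), the first and last entries of a non-constant integer vector in $W_I$ differ by at least $5$.

\medskip

Now let $a_1,\ldots,a_k$ be algebraically independent, with $k\geq4$, and take $n=5$. Put $x_i=a_i\otimes1$ and $y_i=1\otimes a_i$ for $i\in I$. Define $B_i$ as the cofactors in the expansion
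$$\det(z,\one,x,y,xy)=\sum_{i\in I}z_iB_i,$$
where $xy$ is the coordinatewise product. Substituting $\one,x,y,xy$ for $z$ shows that $(B_i)$ is a relation.

We claim that, for $z\in\R^I$, the equality $\sum(z_i\otimes1)B_i=0$ forces $z\in W_I$. The elements $y_1,\ldots,y_4$ are algebraically independent over $\R\otimes1$. So the equality implies that $\det(z,\one,a,y',ay')=0$ for every $y'\in\R^I$ with $y'_0=0$, where $a=(a_i)_{i\in I}$. Adding a constant to $y'$ does not change the determinant, so this holds for all $y'$. Taking for $y'$ the indicator of two indices, we find that the points $(a_i,z_i)$ with the other three indices are collinear. This proves the claim.

A non-zero vector of $W_I$ has at most one zero entry. The claim therefore gives $B_i\neq0$, and it gives (i); for $i=i'$ we use that $a_{j_1}-a_{j_2}\neq a_{j_3}-a_{j_4}$. If the sum in (ii) vanishes, then $(a_{\pi(i)})_i\in W_I$, so
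$$(a_{\pi(i)}-a_{\pi(0)})a_j=(a_{\pi(j)}-a_{\pi(0)})a_i,\qquad1\leq i,j\leq4.$$
By unique factorization in $\Q[a_1,\ldots,a_k]$, we get $\{\pi(0),\pi(i)\}=\{0,i\}$ for $1\leq i\leq4$. Thus $\pi$ is the inclusion. Finally, (iii) holds because $a_1/a_2$ is irrational, so that all integer vectors in $W_I$ are constant.
\end{proof}

\section{Transference}

Throughout this section, $(a_1t,\ldots,a_kt)$ is a family of complexity at most $r$, where $r\geq1$.

\begin{lemma}\label{L:weight}
In an ergodic flow, let $C(t)=\int\prod_{i=0}^kT_{a_it}f_i\,d\mu$, where $\E(f_i|\cZ_r)=0$ for some $0\leq i\leq k$. Then $\Av_t\psi(t)C(t)=0$ for every uniform limit $\psi$ of trigonometric polynomials.
\end{lemma}

\begin{proof}
For $\psi=1$ and $i\geq1$ this holds by definition. It then holds for $i=0$ too, because the limit of \eqref{E:av} is $\cZ_r$-measurable.

It remains to treat $\psi(t)=e(\theta t)$ with $\theta\neq0$. An ergodic joining with a circle flow gives an ergodic extension with a function $\chi$ such that $|\chi|=1$ and $T_t\chi=e(\theta t/a_1)\chi$. Replacing $f_0,f_1$ by $f_0\bar\chi,f_1\chi$ multiplies $C(t)$ by $e(\theta t)$. The hypothesis is preserved, by (B) and because $\chi$ is $\cZ_1$-measurable. So the first case applies.
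\end{proof}

\begin{proposition}\label{P:transfer}
In every invertible ergodic system, $\cZ_r$ is characteristic for the averages \eqref{E:Beatty}.
\end{proposition}

\begin{proof}
Let $f_0,\ldots,f_k$ be bounded by $1$, with $\E(f_j|\cZ_r)=0$ for some $j\geq1$. The averages \eqref{E:Beatty} converge in $L^2(\mu)$ by \cite[Theorem 1.4]{K}. So it suffices to prove that the averages of
$$c(n)=\int f_0\cdot\prod_{i=1}^kT^{[a_in]}f_i\,d\mu$$
tend to $0$. Consider the ergodic flow $S_t(x,y)=(T^{[t+y]}x,\{t+y\})$ on $X\times[0,1)$, and put $\hat f_i(x,y)=f_i(x)$ for $i\geq1$.

We first check that $\hat f_j$ is orthogonal to the factor $\cZ_r$ of this flow. Let $\pi$ be a factor map onto an $r$-step nilflow. Since $S_1=T\times\mathrm{id}$, for almost every $y$ the map $\pi(\cdot,y)$ intertwines $T$ with the time-one map of the nilflow. It sends $\mu$ to an ergodic invariant measure, so by (C) and (B) it is measurable with respect to the factor $\cZ_r$ of $T$. Hence $\hat f_j$ is orthogonal to every bounded function of $\pi$, and the assertion follows from (A).

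As in \cite{K}, fix $0<\delta<1$ and put $\hat f_0(x,y)=\delta^{-1}f_0(x)\,1_{[0,\delta)}(y)$. The correlation function of $\hat f_0,\ldots,\hat f_k$ is
$$C(t)=\frac1\delta\int_0^\delta\int f_0\cdot\prod_{i=1}^kT^{[a_it+y]}f_i\,d\mu\,dy.$$
It is uniformly continuous and bounded by $1$. Let $K_L$ be the $1$-periodic Fej\'er kernel of order $L$. Then $\Av_tK_L(t)C(t)=0$ by Lemma~\ref{L:weight}. On the other hand,
$$\int_{n-1/2}^{n+1/2}K_L(t)C(t)\,dt\to C(n)\qquad\text{as }L\to\infty,$$
uniformly in $n\in\Z$. So the averages of $C(n)$ tend to $0$.

We have $C(n)=c(n)$ unless $\{a_in\}>1-\delta$ for some $i$. For irrational $a_i$ the set of such $n$ has Banach density $\delta$, and for rational $a_i$ it is empty once $\delta$ is small. Therefore
$$\limsup_{N-M\to\infty}\Big|\frac1{N-M}\sum_{n=M}^{N-1}c(n)\Big|\leq2k\delta$$
for all small $\delta$, which completes the proof.
\end{proof}

\section{Proof of main results}

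\begin{proof}[Proof of Theorem~\ref{T:main}]
Write $\kappa=\kappa(P)$. Let $f_0,\ldots,f_k$ be bounded functions on an ergodic flow, with $\E(f_j|\cZ_\kappa)=0$ for some $j\geq1$. Since the averages \eqref{E:av} converge in norm, the upper bound will follow if \eqref{E:corr} is $0$. By the first theorem quoted in the introduction, we can replace all the functions by their conditional expectations on some $\cZ_r$. By (A), at the cost of an arbitrarily small error, we can replace them by their conditional expectations on a nilflow factor $G/\Gamma$. Repeated use of Proposition~\ref{P:upper} then replaces them by their conditional expectations on $G/G_{\kappa+1}\Gamma$. This factor is contained in $\cZ_\kappa$ by (B), so the $j$-th function has become $0$. Thus the complexity is at most $\kappa$.

If $\kappa\geq1$, take a non-zero relation of order $\kappa$ and apply Proposition~\ref{P:lower}. Since $\sum B_i=0$, we have $B_j\neq0$ for some $j\geq1$. Then $\xi_j\neq0$, and by (B) all the functions $f_{j,s}$ are orthogonal to $\cZ_{\kappa-1}$. If this factor were characteristic, we would have
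$$\Av_t\int\sum_s\prod_iT_{p_i(t)}f_{i,s}\,d\mu=0,$$
which contradicts \eqref{E:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:values}]
For polynomials in one variable of degree at most $D$, the products \eqref{E:prod} lie in a space of dimension $(D+1)^m$. They are dependent if $(D+1)^m\leq k$, so $\kappa(P)\geq[\log_{D+1}k]$.

Suppose that the coefficients are algebraically independent and $(D+1)^m\geq k+1$. For independent embeddings, all the coefficients of the $p_i^{\sigma_j}$, $i\geq1$, are algebraically independent. So it suffices to find one specialization of them for which the products are linearly independent. Choose distinct tuples $(q_{i,1},\ldots,q_{i,m})\in\{0,t,\ldots,t^D\}^m$ for $0\leq i\leq k$, with the zero tuple for $i=0$, and specialize $p_i^{\sigma_j}$ to $q_{i,j}$. The polynomials $u,u+t,\ldots,u+t^D$ are linearly independent, hence so are their distinct tensor products. This proves (ii) and, with Lemma~\ref{L:kill}, the bounds in (i).

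\medskip

For (iii), we can assume that $k\geq3$, since the two bounds agree for $k\leq2$. If the slopes are algebraic, we can take $K$ to be a number field and all $\sigma_j$ to be the identity. The product $\prod_{j=1}^m(u_j+at_j)$ has degree $m$ in $a$, so the polynomials \eqref{E:prod} span a space of dimension at most $m+1$. Hence $\kappa=k-1$.

If all cross-ratios are algebraic, there is a real M\"obius map for which the points $a_i'=(\alpha a_i+\beta)/(\gamma a_i+\delta)$ are finite and algebraic, with $a_0'=0$. Put $c_i=\gamma a_i+\delta$. Coordinatewise multiplication by $(c_i)$ maps the space $W$ of $(a_i')$ onto that of $(a_i)$. So a relation $(B_i')$ for $(a_i')$ gives the relation $((c_i^{-1})^{\otimes m}B_i')$ for $(a_i)$, and again $\kappa=k-1$.

Conversely, let $\kappa=k-1$. By Lemma~\ref{L:kill}, a dependence of order $k-1$ has full support, and any four indices support a dependence of order $2$. For these four indices put $x_i=\sigma_1(a_i)$ and $y_i=\sigma_2(a_i)$. The matrix with rows $(1,x_i,y_i,x_iy_i)$ is singular, so a non-zero polynomial $\alpha+\beta x+\gamma y+\delta xy$ vanishes at the four points $(x_i,y_i)$. The $x_i$ are distinct and so are the $y_i$, so this polynomial is not the product of an affine function of $x$ and one of $y$. It therefore defines a M\"obius map sending $x_i$ to $y_i$. Hence the cross-ratio $\rho$ of the four slopes satisfies $\sigma_1(\rho)=\sigma_2(\rho)$. Since $\sigma_1,\sigma_2$ are independent, $\rho$ is algebraic.

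\medskip

Finally, by Lemma~\ref{L:kill}, deleting a slope lowers $\kappa$ by $0$ or $1$. So replacing one slope changes $\kappa$ by at most $1$. If we replace the slopes $1,\ldots,k$, one at a time, by algebraically independent numbers, then $\kappa$ passes through every value between $k-1$ and $[\log_2k]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Beatty}]
As $k\geq2$, we have $\kappa\geq1$. The factor $\cZ_\kappa$ is characteristic by Theorem~\ref{T:main} and Proposition~\ref{P:transfer}.

For optimality, take the nilflow, the functions $f_{i,s}$ and the index $j$ from the second half of the proof of Theorem~\ref{T:main}. Let $T=T_\tau$ be ergodic, with $\tau>0$ small. We have $|\tau[a_in]-a_i\tau n|\leq\tau$ and $(a_i\tau n)_i\in W$. So \eqref{E:one} and uniform continuity give
$$\Big|\sum_s\prod_{i=0}^kf_{i,s}(T^{[a_in]}x)-1\Big|\leq\frac12\qquad\text{for all }x,n.$$
By (A), the functions $f_{j,s}$ are orthogonal to the factor $\cZ_{\kappa-1}$ of $T$. Hence this factor is not characteristic.
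\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Kh}]
Part (ii) follows from Proposition~\ref{P:small} and Lemma~\ref{L:check}.

In part (i), the complexity is $1$ by Corollary~\ref{C:values}, so \cite[Theorem 1.3]{P} applies. We include the short weighting argument, which is in the spirit of \cite{F} and \cite{P}. Let $C(t)=\mu(\bigcap_{i=0}^3T_{-a_it}A)$ and $\tilde C(t)=\int\prod_{i=0}^3T_{a_it}\E(1_A|\cZ_1)\,d\mu$. The function $\tilde C$ is almost periodic, and $\tilde C(0)\geq\mu(A)^4$ by Jensen's inequality. So $\psi=\max(\tilde C-\mu(A)^4+\varepsilon,0)$ is almost periodic, non-negative and not identically zero. By telescoping and Lemma~\ref{L:weight},
$$\Av_t\psi(t)\big(C(t)-\mu(A)^4+\varepsilon\big)=\Av_t\psi(t)^2>0.$$
Hence every sufficiently long interval contains a point $t$ with $C(t)>\mu(A)^4-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:comb}]
By the correspondence principle \cite[Theorem 1.5]{P}, there are an ergodic flow and a set $A$ with $\mu(A)\geq D^*(E)$, such that $D^*(\bigcap_i(E_\delta-u_i))\geq\mu(\bigcap_iT_{-u_i}A)$ for all $\delta>0$ and all reals $u_0=0,u_1,u_2,u_3$. We apply Theorem~\ref{T:Kh}(i) to $A$.
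\end{proof}

\end{document}
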